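\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PA}{\mathit{PA}}
\newcommand{\ND}{\mathit{ND}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}

\title{A short proof of the equivalence of Markov conditions\\ for submodular information measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The causal Markov condition can be stated for any observations whose information content is a monotone submodular function. Steudel, Janzing and Sch\"olkopf showed that its local form, its global form, and a decomposition of the joint information along the causal graph are equivalent. For the hard implication they quote the soundness theorem for $d$-separation. We give a short proof that starts from the definitions. A $d$-separation splits an ancestral set into two parts such that all arrows between them start in the conditioning set. We expand the information of each part, together with the conditioning set, by the chain rule. Adding the two expansions proves the independence. The same computation bounds the dependence when the Markov condition holds only approximately.

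We also derive the Markov condition from a functional model directly, without using $d$-separation.
\end{abstract}

\section{Introduction}

A causal hypothesis can be tested on passive observations only through the constraints that it imposes on them. For a directed acyclic graph (DAG), the basic constraints come from the causal Markov condition (CMC) \cite{spirtes,pearl}: once the parents of a node are known, its non-descendants tell us nothing more about it. Inference algorithms use the seemingly stronger statement that every $d$-separation in the graph yields a conditional independence. It is therefore desirable to have a transparent reason why the two agree.

The question is not confined to random variables. After the treatment of Kolmogorov complexity in \cite{js}, Steudel, Janzing and Sch\"olkopf \cite{sjs} developed the theory for an arbitrary submodular information measure $R$. Their main result (Theorem~1 in \cite{sjs}) is that the local CMC, the global CMC and the decomposition
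\begin{equation}\label{eqDec}
R(W)=\sum_{x_j\in W}R(x_j|pa_j)\qquad\text{for all ancestral sets } W
\end{equation}
are equivalent. They apply it to a graph extended by noise nodes to show that functional models satisfy the CMC (Theorem~2 in \cite{sjs}).

The difficulty lies in reaching the global condition. For this step, \cite{sjs} checks the semi-graphoid axioms and quotes Verma and Pearl \cite{vp}. Their proof removes the last node, distinguishes four positions that it can have in the independence statement, and finds suitable $d$-separations in the smaller graph. Lauritzen, Dawid, Larsen and Leimer \cite{ldll} first translate $d$-separation into separation in a moral graph and then also argue by induction and cases. Their theorem is the one quoted in the recent treatment of quantum entropy \cite{lz}. Kenig \cite{kenig21,kenig23} proves a quantitative version for polymatroids with the help of Yeung's $I$-measure. For probability distributions there is a more direct route, which sorts the factors of the joint distribution into two groups \cite{ldll}; see \cite{fk,deef} for diagrammatic forms. That route works with the factors themselves, and an abstract information measure has none.

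We show that it can nevertheless be followed using only the numbers in (\ref{eqDec}). The global condition then results from adding two inequalities. There is no induction on the graph, no case distinction on a last node, no moral graph and no appeal to semi-graphoids. The ingredients have precedents. Our graph lemma is one direction of Darwiche's pruning test for $d$-separation \cite{darwiche}. We prove it by extending paths one arrow at a time, in the spirit of reachability algorithms such as \cite{shachter}. Our two inequalities are modelled on the argument from secret key agreement that public discussion cannot make independent parties dependent, given the transcript \cite{maurer,ac}. What we contribute is the proof obtained by combining these ideas.

Section~\ref{secInfo} collects the rules of calculation. Section~\ref{secSplit} contains the two lemmas that replace the theorem of Verma and Pearl, and Section~\ref{secMarkov} deduces the equivalence. Section~\ref{secFunc} treats functional models. No result is taken from the literature without proof.

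\section{Information measures and the chain rule}\label{secInfo}

In this section we recall the setting of \cite{sjs} and verify the standard rules that we need. Let $(\Omega,\wedge,\vee)$ be a finite lattice with least element $0$. Inside arguments, a comma stands for a join.

\begin{Def}[information measure]
A function $R:\Omega\to\mathbb{R}_+$ is an \emph{information measure} if $R(0)=0$, if $R(s)\le R(t)$ whenever $s\le t$, and if $R(s)+R(t)\ge R(s\vee t)+R(s\wedge t)$ for all $s,t$. We put
\[
R(s|t):=R(s,t)-R(t),\qquad I(s:t|u):=R(s,u)+R(t,u)-R(s,t,u)-R(u),
\]
and $I(s:t):=I(s:t|0)$. The elements $s,t$ are \emph{independent given} $u$ if $I(s:t|u)=0$.
\end{Def}

Throughout, $G$ is a DAG with nodes $x_1,\dots,x_k\in\Omega$, numbered so that parents precede their children. Nodes are distinguished by their indices, even if they coincide as lattice elements. As an argument of $R$ or $I$, a set $S$ of nodes stands for its join, which is $0$ if $S$ is empty. We write $S_{<j}:=\{x_i\in S: i<j\}$.

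\begin{Lem}[rules of calculation]\label{lemRules}${}$
\begin{enumerate}
\item[(a)] If $t\le t'$, then $0\le R(s|t')\le R(s|t)$.
\item[(b)] $I(s:t|u)$ is non-negative, and non-decreasing in $s$ and in $t$.
\item[(c)] For every set $S$ of nodes, $R(S|u)=\sum_{x_j\in S}R(x_j|S_{<j},u)$ \quad (chain rule).
\end{enumerate}
\end{Lem}
Proof: (a) The first inequality is monotonicity. The elements $s\vee t$ and $t'$ have join $s\vee t'$, and their meet is at least $t$. Hence $R(s,t)+R(t')\ge R(s,t')+R(t)$, which is the second inequality.\\
(b) Apply (a) to $I(s:t|u)=R(s|u)-R(s|t,u)$, and note that $I$ is symmetric in $s$ and $t$.\\
(c) The sum telescopes. $\Box$

\section{Splitting an ancestral set}\label{secSplit}

In this section we turn a $d$-separation into a partition of nodes and bound the dependence between the two parts. No Markov condition is assumed.

Let $\PA_j$ be the set of parents of $x_j$. Let $\ND_j$ be the set of nodes other than $x_j$, its parents and its descendants. The joins of these sets are $pa_j$ and $nd_j$. A set of nodes is \emph{ancestral} if it contains the parents of all its members. A \emph{path} is a sequence of one or more distinct nodes in which consecutive nodes are joined by an arrow, in either direction. An inner node of a path is a \emph{collider} if both of its arrows on the path point to it, and a \emph{non-collider} otherwise.

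\begin{Def}[$d$-separation]
Let $A,B,C$ be disjoint sets of nodes. A path is \emph{blocked} by $C$ if it has a non-collider in $C$, or a collider that is not in $C$ and has no descendant in $C$. The set $C$ \emph{$d$-separates} $A$ and $B$ if it blocks every path from $A$ to $B$.
\end{Def}

\begin{Lem}[splitting]\label{lemSplit}
Let $C$ $d$-separate $A$ and $B$, and let $W$ consist of the nodes in $A\cup B\cup C$ and their ancestors. Then $W$ is the disjoint union of sets $U\supseteq A$ and $V\supseteq B$ such that every arrow between $U$ and $V$ starts in $C$.
\end{Lem}
Proof: Restrict $G$ to $W$, delete the arrows that start in $C$, and call the result $H$. Blocking and descendants will still refer to $G$. A non-collider on a path of $H$ starts an arrow of $H$, so it is not in $C$. Thus paths of $H$ can be blocked only at colliders.

Let $U$ be the set of nodes that can be reached from $A$ by an unblocked path of $H$, and put $V:=W\setminus U$. Then $A\subseteq U$, and $B\subseteq V$ by $d$-separation. We have to show that no arrow of $H$ joins the two parts.

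Consider any such arrow, with ends $u\in U$ and $v\in V$. An unblocked path of $H$ from $A$ to $u$ has all its nodes in $U$, so appending $v$ gives a path. This path is blocked, and the only place where it can be blocked is $u$. Therefore
\begin{center}
the arrow is $v\to u$, and neither $u$ nor any of its descendants is in $C$.
\end{center}
In particular, no arrow of $H$ points from $U$ to $V$. Since $u\in W$, a directed path in $W$ leads from $u$ to $A\cup B\cup C$. It avoids $C$, so it is a path of $H$. Hence it stays in $U$ and ends in $A$. Now $v\to u\to\cdots$, read backwards, is a path of $H$ from $A$ to $v$ without colliders. This contradicts $v\in V$. $\Box$
\vspace{0.3cm}

The nodes of $C$ are also distributed over the two parts, and this allows us to treat all nodes alike in the next step. One may think of $U$ and $V$ as two parties who communicate only by publishing their nodes in $C$. For an ancestral set $W$, denote the error in (\ref{eqDec}) by
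\[
\Delta(W):=\sum_{x_j\in W}R(x_j|pa_j)-R(W).
\]

\begin{Lem}[dependence across a splitting]\label{lemSum}
Let the ancestral set $W$ be the disjoint union of $U$ and $V$, and let $C\subseteq W$. If every arrow between $U$ and $V$ starts in $C$, then
\[
I(U:V|C)\le\Delta(W).
\]
\end{Lem}
Proof: Expand $R(U,C)$ by the chain rule. The parents of a node in $U$ lie in $U\cup C$ and precede it, so its term is conditioned at least on $pa_j$. The remaining nodes form $C\cap V$, and their terms are conditioned at least on $C_{<j}$. Lemma~\ref{lemRules}(a) gives the first of the following inequalities, and the second follows by symmetry:
\begin{align*}
R(U,C)&\le\sum_{x_j\in U}R(x_j|pa_j)+\sum_{x_j\in C\cap V}R(x_j|C_{<j}),\\
R(V,C)&\le\sum_{x_j\in V}R(x_j|pa_j)+\sum_{x_j\in C\cap U}R(x_j|C_{<j}).
\end{align*}
The two sums on the far right together form the chain rule for $R(C)$. Adding the inequalities therefore yields $R(U,C)+R(V,C)\le\Delta(W)+R(W)+R(C)$, which is the claim. $\Box$
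\vspace{0.3cm}

\noindent\textbf{Example: (two rounds of communication)}\\
Let $G$ be the chain $a\to c\to b\to c'\to a'$ with the further arrow $a\to a'$. Then $C=\{c,c'\}$ $d$-separates $\{a,a'\}$ and $\{b\}$. The parts are $U=\{a,c,a'\}$ and $V=\{b,c'\}$, and the two inequalities read
\begin{align*}
R(a,c,c',a')&\le R(a)+R(c|a)+R(a'|a,c')+R(c'|c),\\
R(c,b,c')&\le R(b|c)+R(c'|b)+R(c).
\end{align*}
Each node appears once with its parents, and the two other terms add up to $R(c,c')$.

\section{Equivalence of the Markov conditions}\label{secMarkov}

We can now prove Theorem~1 of \cite{sjs} as a single cycle of implications.

\begin{Theorem}[equivalence of Markov conditions]\label{thmEquiv}
For every information measure $R$ on $\Omega$ and every DAG $G$ with nodes $x_1,\dots,x_k\in\Omega$, the following are equivalent:
\begin{enumerate}
\item[(1)] Local CMC: $I(x_j:nd_j|pa_j)=0$ for all $j$.
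\item[(2)] Decomposition: $R(W)=\sum_{x_j\in W}R(x_j|pa_j)$ for every ancestral set $W$.
\item[(3)] Global CMC: $I(A:B|C)=0$ whenever $C$ $d$-separates $A$ and $B$.
\end{enumerate}
\end{Theorem}
Proof: $(1)\Rightarrow(2)$. If $W$ is ancestral and $x_j\in W$, then $\PA_j\subseteq W_{<j}\subseteq\PA_j\cup\ND_j$. Hence
\[
R(x_j|pa_j)\;\ge\; R(x_j|W_{<j})\;\ge\; R(x_j|pa_j,nd_j).
\]
By (1) the outer terms are equal. Sum over $W$ and use the chain rule.

\noindent
$(2)\Rightarrow(3)$. Take $W,U,V$ from Lemma~\ref{lemSplit}. By Lemma~\ref{lemRules}(b) and Lemma~\ref{lemSum},
\begin{equation}\label{eqBound}
0\le I(A:B|C)\le I(U:V|C)\le\Delta(W),
\end{equation}
and (2) says that $\Delta(W)=0$.

\noindent
$(3)\Rightarrow(1)$. It suffices to see that $\PA_j$ blocks every path from $x_j$ to $\ND_j$. If the first arrow points to $x_j$, the second node is a non-collider in $\PA_j$. Otherwise the path starts as a directed path, but it does not end in a descendant of $x_j$, so it has a collider. The first collider is a descendant of $x_j$. By acyclicity, neither it nor any of its descendants is in $\PA_j$. $\Box$
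\vspace{0.3cm}

Note that (\ref{eqBound}) holds whether or not the CMC does. Expanding $R(W)$ by the chain rule, we obtain for every $d$-separation
\[
I(A:B|C)\;\le\;\Delta(W)\;=\;\sum_{x_j\in W}I(x_j:W_{<j}\setminus\PA_j\,|\,pa_j).
\]
The right hand side can only grow if $W$ is replaced by the set of all nodes. This is the bound of Kenig \cite{kenig21,kenig23}, which thus needs no separate argument. For quantum entropy and the set of all nodes, $\Delta$ is the excess global information of \cite{lz}.

\section{Functional models}\label{secFunc}

In this section we prove Theorem~2 of \cite{sjs}. The idea is that of Pearl's Theorem~1.4.1 \cite{pearl}, as presented in \cite{js}: the non-descendants of a node are determined by the noise of the other nodes. We combine it with data processing, so that neither an extended graph nor Theorem~\ref{thmEquiv} is needed.

\begin{Def}[functional model]
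Elements $n_1,\dots,n_k\in\Omega$ form a \emph{functional model} for $G$ if, for all $j$,
\[
R(x_j|pa_j,n_j)=0\qquad\text{and}\qquad I(n_j:n_{-j})=0,\qquad\text{where } n_{-j}:=\bigvee_{i\ne j}n_i .
\]
\end{Def}

\begin{Lem}[data processing]\label{lemDP}
If $R(s|s',u)=0$, then $I(s:t|u)\le I(s':t|u)$.
\end{Lem}
Proof: By Lemma~\ref{lemRules}(a), also $R(s|s',t,u)=0$. Hence the defining expressions of $I(s,s':t|u)$ and $I(s':t|u)$ agree term by term. Now use Lemma~\ref{lemRules}(b). $\Box$

\begin{Theorem}[functional models satisfy the CMC]\label{thmFunc}
If $G$ has a functional model, then $I(x_j:nd_j|pa_j)=0$ for all $j$.
\end{Theorem}
Proof: The set $S:=\PA_j\cup\ND_j$ is ancestral and does not contain $x_j$. So for $x_i\in S$ we have $\PA_i\subseteq S_{<i}$ and $n_i\le n_{-j}$, and therefore
\[
0\le R(S|n_{-j})=\sum_{x_i\in S}R(x_i|S_{<i},n_{-j})\le\sum_{x_i\in S}R(x_i|pa_i,n_i)=0 .
\]
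It follows that
\[
0\le I(x_j:nd_j|pa_j)\le I(n_j:nd_j|pa_j)\le I(n_j:S)\le I(n_j:n_{-j})=0 .
\]
Here the second and fourth inequalities are Lemma~\ref{lemDP}, applied to $R(x_j|n_j,pa_j)=0$ and to $R(S|n_{-j})=0$. The third is $R(n_j|pa_j)\le R(n_j)$, with $R(n_j|S)$ subtracted from both sides. $\Box$

\section{Conclusions}

We have proved the equivalence of the three Markov conditions, and their derivation from functional models, in the full generality of \cite{sjs}. The global condition follows from one reachability argument and the sum of two chain rule expansions. The proof is short because it calculates with the values of $R$, whereas \cite{vp,ldll} retain only the statements that certain dependences vanish. Their theorems cover all semi-graphoids, but this generality is not needed for information measures. Keeping the values also shows that the dependence of $d$-separated sets never exceeds the error in the decomposition of the ancestral set that they and the conditioning set generate.

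\end{document}
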